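\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Orthogonal complex structures on flat tori]{A short proof of the classification of\\ orthogonal complex structures on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{KYZ}, Khan, Yang and Zheng classified the orthogonal complex
structures on flat $6$-tori. Wang, Yau and Zheng \cite{WYauZ} recently
corrected the statement and extended it to all dimensions: such a structure
is either constant or that of an affine BSV-torus. This note gives a short
proof, the same in every dimension, by linear algebra and integration by
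parts. The point is that every translate of the twistor map is again
holomorphic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Hermitian manifold carries three natural metric connections, those of
Levi-Civita, Chern and Bismut, and for each of them one would like to know
the compact flat examples. Boothby \cite{Boothby} showed that the Chern flat
ones are quotients of complex Lie groups. Wang, Yang and Zheng \cite{WYZ}
showed that the Bismut flat ones are quotients of Lie groups with a
bi-invariant metric and a compatible left invariant complex structure.

For the Levi-Civita connection, Bieberbach's theorem says that a compact flat
Riemannian manifold is finitely covered by a flat torus. One therefore has to
find the complex structures $J$ on a flat torus that are orthogonal with
respect to the metric. The constant ones give the flat complex tori.
Borisov, Salamon and Viaclovsky \cite{BSV} found non-constant ones in each
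complex dimension $n\geq 3$. We recall their construction, with the more
general lattices allowed in \cite{WYauZ}.

For an oriented Euclidean space $K$ of dimension $2m$, let
$Z(K)\cong SO(2m)/U(m)$ be the space of linear orthogonal complex structures
on $K$ that induce the orientation. Its tangent vectors at a point $I$ are
the skew-symmetric endomorphisms $A$ anticommuting with $I$, and
$A\mapsto IA$ makes it a complex manifold of dimension $m(m-1)/2$. It is a
point if $m\leq 1$, and it is ${\mathbb P}^1$ if $m=2$.

\begin{definition}[\textbf{BSV-tori}]
Let $V=H\oplus K$ be an orthogonal sum of even dimensional Euclidean spaces,
and $\Lambda\subset V$ a lattice whose projection $\Gamma$ to $H$ is a
lattice in $H$. Let $J_H$ be a constant orthogonal complex structure on $H$,
and $f$ a non-constant holomorphic map from the complex torus $B=H/\Gamma$ to
$Z(K)$. The flat torus $V/\Lambda$ with the complex structure
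$$ J_{(h,k)}=J_H\oplus f(h) $$
is called an {\em affine BSV-torus}. It is a {\em product BSV-torus} if
$\Lambda=(\Lambda\cap H)\oplus(\Lambda\cap K)$.
\end{definition}

The kernel $\Lambda\cap K$ of $\Lambda\to\Gamma$ has rank $\dim K$, so
$V/\Lambda$ fibers over $B$ with fiber the flat torus $K/(\Lambda\cap K)$.
As $f$ is non-constant, $\dim H\geq 2$ and $\dim K\geq 4$. In complex
dimension three both must be equalities. Then $B$ is an elliptic curve, the
fiber is a flat $4$-torus, and $f$ maps to ${\mathbb P}^1$.

The aim of this note is to give an elementary proof of the following theorem.
It is due to Khan, Yang and Zheng \cite[Theorem 1]{KYZ} for $n=3$, and to
Wang, Yau and Zheng \cite[Theorem 1]{WYauZ} in general.

\begin{theorem}\label{main}
Every compact connected Hermitian manifold $(M^n,J,g)$ with flat Levi-Civita
connection has a finite unbranched cover that is holomorphically isometric to
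a flat complex torus or to an affine BSV-torus.
\end{theorem}

The statement in \cite{KYZ} is worded with product BSV-tori. In that form it
is false, and it has to be read with affine BSV-tori, as was pointed out in
\cite[Remark 1]{WYauZ}. The argument of \cite{KYZ} shows that $\Lambda\cap K$
is a lattice in $K$, but a product cover requires the same of $\Lambda\cap H$
in $H$. The next proposition, also from \cite{WYauZ}, tells exactly when the
product conclusion holds.

\begin{proposition}\label{product}
An affine BSV-torus of complex dimension three has a finite unbranched cover
holomorphically isometric to a product BSV-torus if and only if
$\Lambda\cap H$ has rank two. There are examples where this rank is one.
\end{proposition}

Let us compare the proofs. The one in \cite{KYZ} derives a quadratic identity
for the Chern torsion by a computation special to $n=3$. It then builds a
totally geodesic foliation where the torsion is non-zero, shows by a Riccati
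equation that the leaves are parallel, and extends the splitting by real
analyticity. The one in \cite{WYauZ} studies the twistor map $x\mapsto J_x$
by complex analytic geometry. It rules out maximal rank using Moishezon
manifolds, K\"ahler modifications and the ramification divisor of the
Albanese map. It then takes the Stein factorization and shows by a Chern
class argument that the general fibers are parallel subtori. Both proofs
quote the fact that $g$ is balanced.

The proof below replaces these steps by one observation. Composing the twistor
map with a translation of the torus changes neither its energy nor its
homotopy class, and so the composite is still holomorphic. This gives an
identity, (\ref{key}) below, between the derivative of $J$ at one point and
the value of $J$ at any other. The splitting is read off from it directly.

The principle behind the observation is due to Lichnerowicz \cite{Lich}: a
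holomorphic map from a compact balanced manifold to a K\"ahler manifold
minimizes energy in its homotopy class, and any other minimizer is
holomorphic. Lemmas \ref{integrable} and \ref{balanced} are known as well.
The common kernel $K$ of $dJ$, and the pairing of the pulled back K\"ahler
form with the balanced metric, both appear in \cite{WYauZ}. What is new, as
far as we know, is the use of the translates. We prove all of these
ingredients directly, so that Bieberbach's theorem is the only result quoted
in the proof of Theorem \ref{main}.

The whole proof is in Section \ref{kernel}. Section \ref{dimthree} proves
Proposition \ref{product}. The definition in \cite{WYauZ} also asks that $B$
be an abelian variety and that $f$ have generic rank $\dim_{\mathbb C}B$.
This is automatic for $n=3$, and in Section \ref{higher} we check it for all
$n$.

\section{The kernel space of the twistor map}\label{kernel}

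By Bieberbach's theorem we may pass to a finite cover and assume that
$M=V/\Lambda$, where $V$ is a Euclidean space with orthonormal basis
$e_1,\ldots,e_{2n}$. We regard vectors in $V$ as constant vector fields, and
give $\End(V)$ the inner product $\langle A,A'\rangle=\tr(A^{\top}A')$.

An orthogonal almost complex structure on $M$ is a smooth $\Lambda$-periodic
map $x\mapsto J_x\in\End(V)$ with $J^{\top}=-J$ and $J^2=-1$. This is the
{\em twistor map}. Write $dJ_x(u)\in\End(V)$ for its derivative at $x$ in the
direction $u$. Each $dJ(u)$ is skew-symmetric and anticommutes with $J$, so
$J\,dJ(u)$ is skew-symmetric too. We begin with the standard criterion for
integrability (see for instance \cite{BSV}).

\begin{lemma}\label{integrable}
The Nijenhuis tensor of $J$ vanishes if and only if
\begin{equation}\label{CR}
dJ_x(J_xu)=J_x\,dJ_x(u)\qquad\text{for all } x,u\in V.
\end{equation}
\end{lemma}

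\begin{proof}
Let $C(u)=dJ(Ju)-J\,dJ(u)$, which is skew-symmetric. On constant fields $u$
and $v$, the Nijenhuis tensor is
$$ [Ju,Jv]-J[Ju,v]-J[u,Jv]=C(u)v-C(v)u. $$
If this vanishes, then $\langle C(u)v,w\rangle$ is symmetric in $u,v$ and
skew-symmetric in $v,w$, and any such trilinear form is zero. The converse is
clear.
\end{proof}

From now on $J$ is integrable. The next lemma says that $g$ is balanced. This
goes back to Gauduchon (see \cite[Section 2]{KYZ}), and is a special case of
\cite[Theorem 3]{YZ}.

\begin{lemma}\label{balanced}
For every $1$-form $\alpha$ on $M$, we have
$\ \int_M\sum_a d\alpha(e_a,Je_a)=0$.
\end{lemma}

\begin{proof}
For $w\in V$, the Jacobian of the vector field $Jw$ is the endomorphism
$D_w:u\mapsto dJ(u)w$. Work at a fixed point. There $D_w$ commutes with $J$
by (\ref{CR}), and $D_{Jw}=-JD_w$ because $dJ(u)$ anticommutes with $J$.
Hence $D_{Jw}^2=-D_w^2$. The sum $\sum_aD_{e_a}^2$ does not depend on the
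orthonormal basis, and it changes sign when $\{e_a\}$ is replaced by
$\{Je_a\}$. So it is zero.

For any vector field $X$ on $M$, two integrations by parts give
$\int_M\partial_iX^i\,\partial_jX^j=\int_M\partial_jX^i\,\partial_iX^j$.
Taking $X=Je_a$ and summing over $i$, $j$ and $a$, we get
$$ \int_M\sum_a\big(\dv (Je_a)\big)^2=\int_M\tr\sum_aD_{e_a}^2=0. $$
Thus each $Je_a$ is divergence free. Put $\alpha_a=\alpha(e_a)$. Since $J$ is
skew-symmetric,
$$ \sum_a d\alpha(e_a,Je_a)
=\sum_{a,b}(\partial_a\alpha_b-\partial_b\alpha_a)\langle Je_a,e_b\rangle
=-2\sum_a d\alpha_a(Je_a)=-2\dv\Big(\sum_a\alpha_a\,Je_a\Big), $$
and this has integral zero.
\end{proof}

Now we come to the main step: the two sides of (\ref{CR}) remain equal when
the inner $J$ on the left is evaluated at any other point.

\begin{lemma}\label{translate}
We have
\begin{equation}\label{key}
dJ_y(J_xu)=J_y\,dJ_y(u)\qquad\text{for all } x,y,u\in V.
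\end{equation}
\end{lemma}

\begin{proof}
Left multiplication by $J$ is orthogonal and skew-symmetric on $\End(V)$, so
$$ \eta(u,v)=\langle J\,dJ(u),\,dJ(v)\rangle=-\tr\big(J\,dJ(u)\,dJ(v)\big) $$
defines a $2$-form on $M$, namely $\eta=-\frac12\tr(J\,dJ\wedge dJ)$. A
product of three derivatives of $J$ anticommutes with $J$, and so has trace
zero. Hence $d\eta=-\frac12\tr(dJ\wedge dJ\wedge dJ)=0$.

Let $t\in V$ and $y=x+t$. Both $\{e_a\}$ and $\{J_xe_a\}$ are orthonormal
bases, so expanding the squares gives
\begin{equation}\label{square}
\frac12\sum_a\big|\,dJ_y(J_xe_a)-J_y\,dJ_y(e_a)\big|^2
=\sum_a|dJ_{x+t}(e_a)|^2-\sum_a\eta_{x+t}(e_a,J_xe_a).
\end{equation}
Integrate over $x\in M$ with $t$ fixed. The integral of the first sum on the
right is independent of $t$, since translations preserve volume. Translation
by $t$ is also homotopic to the identity, so the closed forms
$x\mapsto\eta_{x+t}$ and $\eta$ differ by an exact form. By Lemma
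\ref{balanced}, the integral of the second sum is independent of $t$ too.

For $t=0$ the left side of (\ref{square}) vanishes by (\ref{CR}). Its integral
is therefore zero for every $t$. Being continuous and non-negative, it
vanishes for all $x$ and $t$.
\end{proof}

Consider the kernel space and its orthogonal complement
$$ K=\{u\in V \mid dJ_y(u)=0\ \text{ for all } y\in V\},\qquad H=K^{\perp}. $$
By definition $J$ is invariant under translations in $K$. If $K=V$, then $J$
is constant and $M$ is a flat complex torus. So assume that $K\neq V$.

\medskip

{\bf Claim 1:} {\em Each $J_x$ preserves $K$ and $H$, and $J_H=J_x|_H$ does
not depend on $x$.}

\medskip

If $u\in K$, then the right side of (\ref{key}) is zero for all $y$, so
$J_xu\in K$. Thus $J_x$ preserves $K$, and hence $H$. Next, the right side of
(\ref{key}) does not involve $x$, so $J_xu-J_{x'}u\in K$ for all $x$, $x'$
and $u$. When $u\in H$ this vector also lies in $H$, so it is zero.

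\medskip

{\bf Claim 2:} {\em The projection $\Gamma$ of $\Lambda$ to $H$ is a lattice
in $H$, and $J$ is $\Gamma$-periodic.}

\medskip

Periodicity holds because $\Gamma\subset\Lambda+K$, and $\Gamma$ spans $H$
because $\Lambda$ spans $V$. If $\Gamma$ were not discrete, it would contain
non-zero elements $\gamma_j\to0$ with $\gamma_j/|\gamma_j|$ converging to a
unit vector $u\in H$. For every $y$ we would have
$dJ_y(u)=\lim\,(J_{y+\gamma_j}-J_y)/|\gamma_j|=0$. Then $u\in H\cap K$, a
contradiction.

\medskip

By the two claims, $J_{(h,k)}=J_H\oplus f(h)$, where $f(h)=J_{(h,0)}|_K$ is a
non-constant smooth map on the complex torus $B=H/\Gamma$. As $B$ is
connected, all values of $f$ induce the same orientation on $K$, so $f$ maps
to $Z(K)$. For $u\in H$, equation (\ref{CR}) reads
\begin{equation}\label{hol}
df(J_Hu)=f\,df(u),
\end{equation}
which says that $f$ is holomorphic. So $M$ is an affine BSV-torus, and
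Theorem \ref{main} is proved. \qed

\section{Product and affine BSV-tori in dimension three}\label{dimthree}

In this section we prove Proposition \ref{product}, following \cite{WYauZ}.
First note that any data as in the definition do give a complex manifold. For
$J=J_H\oplus f$, equation (\ref{CR}) is equivalent to (\ref{hol}), so $J$ is
integrable by Lemma \ref{integrable} and the Newlander--Nirenberg theorem.

Let $V/\Lambda$ be an affine BSV-torus with $n=3$. If $\Lambda\cap H$ has rank
two, then $(\Lambda\cap H)\oplus(\Lambda\cap K)$ has finite index in
$\Lambda$, and the corresponding cover is a product BSV-torus.

For the converse, observe that $df$ is injective at some point, since $f$ is a
non-constant holomorphic map on a curve. So in any affine BSV-torus with
$n=3$, the summand $K$ is exactly the space of parallel vector fields $u$
with $\nabla_uJ\equiv0$. A holomorphic isometry between two such tori must
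therefore match their summands $K$, and hence their summands $H$. If a finite
cover $V/\Lambda'$, with $\Lambda'\subset\Lambda$, is holomorphically
isometric to a product BSV-torus, it follows that $\Lambda'\cap H$ has rank
two. Then so does $\Lambda\cap H$.

Finally, let $H$ be spanned by $e_1,e_2$ and $K$ by $e_3,\ldots,e_6$, with
$J_He_1=e_2$, and take
$$ \Lambda={\mathbb Z}(e_1+\sqrt2\,e_3)+{\mathbb Z}e_2+{\mathbb Z}e_3+\cdots+{\mathbb Z}e_6. $$
Then $\Gamma={\mathbb Z}e_1+{\mathbb Z}e_2$ is a lattice, and we may take $f$
to be its Weierstrass $\wp$-function. Here $\Lambda\cap H={\mathbb Z}e_2$ has
rank one. This proves Proposition \ref{product}. \qed

\medskip

Since $J$ is not parallel in this example, no cover of it is a flat complex
torus either. So the word ``affine'' in Theorem \ref{main} cannot be replaced
by ``product''.

\section{The base torus in higher dimensions}\label{higher}

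We finish by showing that the data found in Section \ref{kernel} have the
further properties stated in \cite[Theorem 1]{WYauZ}.

\begin{proposition}
Let $J$ be non-constant, let $f:B\to Z(K)$ be the map constructed in Section
\ref{kernel}, and put $r=\dim_{\mathbb C}B$. Then $f$ has generic rank $r$,
and $B$ is an abelian variety. In particular, $0<2r\leq(n-r)(n-r-1)$.
\end{proposition}

\begin{proof}
Since $f$ is non-constant, $r>0$ and $m=n-r\geq2$. We use the classical facts
that $\Omega_I(A,A')=\langle IA,A'\rangle$ is a K\"ahler form on $Z(K)$, and
that $b_2(Z(K))=1$ for $m\geq 2$.

The closed $(1,1)$-form $\beta=f^*\Omega$ satisfies
$\beta(u,J_Hu)=|df(u)|^2$ by (\ref{hol}). Its average $\beta_0$ over the
translations of $B$ is a constant $(1,1)$-form in the same cohomology class.
If $0\neq u\in H$, then $u\notin K$, so $df(u)$ is not identically zero. Hence
$\beta_0$ is positive definite, and
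$$ \int_B\beta^r=\int_B\beta_0^r>0. $$
So $df$ is injective at some point, and thus outside a proper analytic subset.
This also gives $r\leq\dim_{\mathbb C}Z(K)=m(m-1)/2$.

As $b_2(Z(K))=1$, a positive multiple of $[\Omega]$ is integral. The same
multiple of $\beta_0$ is a constant positive $(1,1)$-form with integral
periods, that is, a polarization of $B$.
\end{proof}

\end{document}
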